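\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bp}{\mathbf p}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\gfin}{\mathfrak g_{fin}}
\newcommand{\gaff}{\mathfrak g_{aff}}
\newcommand{\geaff}{\mathfrak g^e_{aff}}
\newcommand{\gtor}{\mathfrak g_{tor}}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
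\newcommand{\cP}{\mathcal P}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Weyl modules and fusion products for double affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\gfin$ be a finite--dimensional complex simple Lie algebra of rank $n$. The Weyl modules for its loop algebra are the largest finite--dimensional modules with a given highest weight, the highest weight being an $n$--tuple of polynomials. They do not grow when roots of these polynomials collide: as a $\gfin$--module, a Weyl module is always a tensor product of fundamental ones. This was proved in \cite{CP} for $sl_2$, and in increasing generality in \cite{CLo}, \cite{FoL}, \cite{N1}.

Chari and Le \cite{CL} defined the corresponding modules $W_{tor}(\bpi)$, $\bpi=(\pi_0,\dots,\pi_n)$, for the double affine algebra $\gtor$. Write the canonical central element of the affine algebra $\gaff$ as $\sum_{i=0}^n m_ih_i$, and let $\bpi_{i,a}$ be the tuple with $\pi_i=1-au$ and all other entries $1$. Their Theorem 4 says that $W_{tor}(\bpi_{i,a})$ is irreducible if $m_i=1$. Their Theorem 5 says that, if $\bpi$ has only one root, then $W_{tor}(\bpi)$ maps onto a fusion product, in the sense of \cite{FL}, of fundamental representations of $\gaff$. The size of $W_{tor}(\bpi)$ was left undetermined. The finite--dimensional case suggests that
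\begin{equation}\label{conj}
W_{tor}(\bpi)\cong\bigotimes_{i=0}^n W_{tor}(\bpi_{i,1})^{\otimes\deg\pi_i}
\end{equation}
as modules for the extended affine algebra $\geaff$.

Eswara Rao, Futorny and Sharma \cite{EFS} extended the definition to all Kac--Moody algebras, and posed the computation of the characters as an open problem. Kodera \cite{Ko} determined the Weyl modules of level one for the universal central extension of $\gtor$; see \cite{PS} for the twisted case. B.~Feigin and E.~Feigin \cite{FF} found the character of the fusion product of two integrable modules for affine $sl_2$, and conjectured that affine fusion products do not depend on their parameters.

In this paper we show that the truth of \eqref{conj} depends on $\gfin$. In types $A$ and $C$ it holds for every $\bpi$ (Theorem \ref{flat}). In these types, and in no others, the surjection of Chari and Le is always an isomorphism, and we compute the graded character at every level (Theorem \ref{char}). This also proves the conjecture of \cite{FF} for any number of factors of level one in types $A$ and $C$. On the other hand, \eqref{conj} is false in types $B_n$ and $D_n$ with $n\ge4$, and in types $E_6$, $E_7$, $E_8$, $F_4$. It fails there even when all the factors on the right are irreducible (Theorem \ref{jump}). In type $E_8$, for example, it fails for $\bpi=((1-u)^3,1,\dots,1)$.

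For every $\gfin$ we prove that $W_{tor}(\bpi)$ is irreducible exactly when $\prod_i\pi_i^{m_i}$ has no repeated root (Theorem \ref{irred}). We also prove that the two sides of \eqref{conj} agree in an explicit range of weights, which is sharp in types $D_n$ and $E_6$. For the two algebras $B_3$ and $G_2$ we have not decided whether \eqref{conj} holds outside this range.

We work with matrix coefficients regarded as rational functions, following Feigin and Stoyanovsky \cite{FS}. The filtration of these functions by diagonals, and the estimates for their zeros and poles, are those used for $\gfin$ by Ardonne and Kedem \cite{AK} and by Naoi \cite{N2}. The idea of attaining such estimates with tensor products of vertex representations appears in \cite{FS}, \cite{Ge}, \cite{FF}. Vertex operators, however, represent the universal central extension, and the main difficulty is to get rid of the extra center. We show that this center acts on the associated graded space through monomials $\prod_i b_i(z)^{m_i}$ in generic power series $b_i(z)$. When all the $m_i$ equal $1$, the coefficients of these monomials form a regular sequence. This accounts for the role of types $A$ and $C$.

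Sections 2 and 3 fix notation and collect what we need about vertex representations and Weyl modules. Section 4 settles irreducibility. In Section 5 we study the matrix coefficients, and in Section 6 we apply the results to fusion products and characters. The counterexamples are in Section 7.

\section{Preliminaries}

\subsection{}
We write $s,t$ for the variables $t_1,t_2$ of \cite{CL}. Thus
$$\gaff=\gfin\otimes\bc[s,s^{-1}]\oplus\bc c_1,\qquad \geaff=\gaff\oplus\bc d_1 .$$
Let $I=\{0,\dots,n\}$. For $i\in I$ let $e_i,f_i,h_i$ be the Chevalley generators, $\alpha_i$ the simple roots and $\omega_i$ the fundamental weights of $\geaff$, numbered as in Bourbaki. The $e_i$ and the $f_i$ generate subalgebras $\fn^+$ and $\fn^-$. Let $R^+$ be the set of positive affine roots and $Q^+$ the monoid they generate. We write $\beta\ge\beta'$ if $\beta-\beta'\in Q^+$.

Normalize the invariant form so that the highest root $\theta$ of $\gfin$ has $(\theta,\theta)=2$, and put $\kappa_i=2/(\alpha_i,\alpha_i)$. With $\delta=\alpha_0+\theta$ we have
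$$c_1=\sum_{i\in I}m_ih_i,\qquad \delta=\sum_{i\in I}m_i\kappa_i\alpha_i,\qquad\text{and we set}\qquad \gamma=\sum_{i\in I}\kappa_i\alpha_i .$$
All the $m_i$ equal $1$ if and only if $\gfin$ is of type $A$ or $C$ (including $B_2=C_2$).

Throughout, $\lambda=\sum_i\lambda_i\omega_i$ is a dominant integral weight, $\ell=\sum_im_i\lambda_i$ is its level, and $V_{aff}(\lambda)$ is the irreducible module with highest weight $\lambda$. Characters are taken with respect to the Cartan subalgebra of $\geaff$, and are compared coefficient by coefficient.

\subsection{}
For $A=\bc[s^{\pm1},t^{\pm1}]$, let $\gh=\gfin\otimes A\oplus\Omega^1_A/dA$. The second summand is central, and
$$[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\,b\,da .$$
Let $\gh_+$ be the subalgebra obtained by using $\bc[s^{\pm1},t]$ in place of $A$. For $r\ne0$ let $z_{r,k}$ be the class of $s^{-r}t^kdt$. It has weight $-r\delta$. The quotient of $\gh_+$ by the $z_{r,k}$ with $k\ge0$ is $\gaff[t]$, the element $c_1t^k$ being the class of $t^ks^{-1}ds$. Set
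$$\fN=\fn^-[t,t^{-1}]\oplus\bigoplus_{r\ge1,\ k\in\bz}\bc z_{r,k},\qquad \fN_+=\fN\cap\gh_+ .$$
The elements $f_it^k$ generate $\fN$, and those with $k\ge0$ generate $\fN_+$. The $e_it^k$ with $k\ge0$ generate the span of $\fn^+[t]$ and the $z_{r,k}$ with $r<0\le k$. For each $i$, the elements $e_it^k,f_it^k,h_it^k$ with $k\ge0$ span a copy of $sl_2[t]$. These facts can be found in \cite[Section 2]{Ko}.

For $y\in\gaff$ put $y(x)=\sum_{k\in\bz}(yt^k)x^{-k-1}$. Let $y^+(x)$ and $y^-(x)$ be the parts of this sum with $k\ge0$ and $k<0$. Put also $Z_r(x)=\sum_{k\in\bz} z_{r,k}x^{-k-1}$.

\subsection{}
Write $\gfin$ as the fixed points of a diagram automorphism of a simply--laced algebra $\tilde{\mathfrak g}$. For $\gfin$ of type $B_n,C_n,F_4,G_2$ we take $\tilde{\mathfrak g}$ of type $D_{n+1},A_{2n-1},E_6,D_4$, and otherwise $\tilde{\mathfrak g}=\gfin$. The affine simple roots of $\tilde{\mathfrak g}$ are denoted $\alpha_{i,c}$, where $i\in I$ and $1\le c\le\kappa_i$. Here $\alpha_{i,c}$ restricts to $\alpha_i$, and $f_i$ is the sum of the corresponding $\kappa_i$ commuting generators. The numbering is chosen so that $(i,c)$ is joined to $(j,c)$ whenever $i,j$ are adjacent short nodes. Let $\tilde Q$ be the lattice spanned by the $\alpha_{i,c}$. Its null root is $\delta=\sum_{i,c}m_i\alpha_{i,c}$. A long real root of $\gaff$ is the restriction of a unique invariant root in $\tilde Q$, with the same root vector, and we use one letter for both.

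We need the vertex representations of \cite{MRY}. For an integral weight $\mu_0$ of $\tilde{\mathfrak g}_{aff}$, set
$$\cV(\mu_0)=\bigoplus_{\mu\in\mu_0+\tilde Q}\bc[\alpha_{i,c}(-k):k\ge1]\,e^\mu .$$
For $\eta\in\tilde Q$ we have on $\cV(\mu_0)$ the Heisenberg operators $\eta(k)$, which are linear in $\eta$, and the vertex operator
$$X(\eta,x)=\exp\Big(\sum_{k\ge1}\frac{\eta(-k)}kx^k\Big)\exp\Big(-\sum_{k\ge1}\frac{\eta(k)}kx^{-k}\Big)e^\eta x^{\eta(0)} .$$
Here $e^\eta e^{\mu_0+\eta'}=\varepsilon(\eta,\eta')e^{\mu_0+\eta+\eta'}$, and $\varepsilon$ is the usual sign cocycle on $\tilde Q/\bz\delta$.

The toroidal algebra of $\tilde{\mathfrak g}$, and hence its subalgebra $\gh$, acts on $\cV(\mu_0)$. A Chevalley root vector $y$ for a real root $\eta$ acts by $y(x)=\pm X(\eta,x)$. Further, $h_it^k=\sum_c\alpha_{i,c}(k)$ and $Z_r(x)=X(-r\delta,x)$. This is the Frenkel--Kac construction in the variable $t$, with $X(\delta,t)$ substituted for $s$. In particular,
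\begin{equation}\label{Z}
Z_r(x)=Z_1(x)^r,\qquad Z_1(x)=x^{-(\mu_0,\delta)}\exp\Big(-\sum_{k\ge1}\frac{\delta(-k)}kx^k\Big)e^{-\delta}.
\end{equation}
We shall also use the standard formula
\begin{multline}\label{vertex}
X(-\eta_1,x_1)\cdots X(-\eta_N,x_N)e^\mu\\
=\pm\prod_{a<b}(x_a-x_b)^{(\eta_a,\eta_b)}\prod_ax_a^{-(\mu,\eta_a)}
\exp\Big(-\sum_{a}\sum_{k\ge1}\frac{\eta_a(-k)}kx_a^k\Big)e^{\mu-\sum_a\eta_a}.
\end{multline}

\section{The modules $W_{tor}(\bpi)$}

\subsection{}
Let $\bp=(p_i)_{i\in I}$ be monic polynomials with $\deg p_i=\lambda_i$, and let $\zeta_{i,1},\dots,\zeta_{i,\lambda_i}$ be the roots of $p_i$. Let $W(\bp)$ be the $\gaff[t]$--module generated by a vector $w$ of weight $\lambda$, with relations
$$\fn^+[t]w=0,\qquad (h_it^k)w=\Big(\sum_j\zeta_{i,j}^k\Big)w,\qquad f_i^{\lambda_i+1}w=0 .$$
By \cite[Proposition 4.3]{CL}, the restriction of $W_{tor}(\bpi)$ to $\gaff[t]$ is $W(\bp)$, where $p_i(t)=t^{\deg\pi_i}\pi_i(t^{-1})$. Its highest weight is $\lambda_{\bpi}=\sum_i(\deg\pi_i)\omega_i$.

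If $p_i=t^{\lambda_i}$ for all $i$, we write $W_\lambda$ for $W(\bp)$. This module is graded by the degree in $t$. Translating $t$ does not change the $\geaff$--module structure of $W(\bp)$. We use the following results; for (ii) see also \cite{EFS}.

\begin{prop}[{\cite[Section 4 and Theorem 4]{CL}}]\label{known}\
\begin{enumerate}
\item[(i)] $W(\bp)$ has finite--dimensional weight spaces, and is a direct sum of irreducible integrable highest weight $\geaff$--modules.
\item[(ii)] For $a\in\bc$ put $\lambda^a=\sum_i(\operatorname{ord}_ap_i)\omega_i$. Then $W(\bp)$ is the tensor product of the translates to $a$ of the modules $W_{\lambda^a}$. The irreducible quotient of $W(\bp)$, and that of $W_{tor}(\bpi)$, has character $\prod_a\ch V_{aff}(\lambda^a)$.
\item[(iii)] If $m_i=1$, then $W_{\omega_i}\cong V_{aff}(\omega_i)$.\hfill\qedsymbol
\end{enumerate}
\end{prop}

Set $T_\lambda=\bigotimes_iW_{\omega_i}^{\otimes\lambda_i}$. If the $\zeta_{i,j}$ are all distinct, then $\ch W(\bp)=\ch T_\lambda$. For any $\bp$, the degree in $t$ defines a filtration of the cyclic module $W(\bp)$, and the associated graded module is a quotient of $W_\lambda$. Together with (ii), this gives
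\begin{equation}\label{semi}
\ch T_\lambda\le\ch W(\bp)\le\ch W_\lambda,\qquad \ch W_\lambda\,\ch W_{\lambda'}\le\ch W_{\lambda+\lambda'} .
\end{equation}
By (i), it follows that \eqref{conj} holds for all $\bpi$ with $\lambda_{\bpi}=\lambda$ if and only if $\ch W_\lambda=\ch T_\lambda$.

\subsection{}
Consider the following relations on a vector $w$:
\begin{equation}\label{rel}
p_i(x)f_i^+(x)^aw\ \text{ contains no negative powers of $x$}\qquad(i\in I,\ a\ge1).
\end{equation}
Let $N(\bp)$ be the cyclic $\fn^-[t]$--module, and $\widehat N(\bp)$ the cyclic $\fN_+$--module, with these defining relations. The generator has weight $\lambda$. When $p_i=t^{\lambda_i}$ we write $N_\lambda$ and $\widehat N_\lambda$. In that case $(f_it^k)w=0$ for $k\ge\lambda_i$. So $w$ is killed by all elements of $\fN_+$ of a given weight and large degree, and the weight spaces are finite--dimensional.

\begin{defn}
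A $\gh_+$--module, graded by weight and by degree in $t$, is of type $\lambda$ if it is generated by a homogeneous vector $w$ of weight $\lambda$ with
$$(e_it^k)w=0,\qquad (h_it^{k+1})w=0,\qquad f_i^{\lambda_i+1}w=0\qquad(i\in I,\ k\ge0).$$
\end{defn}

\begin{lem}\label{pres}\
\begin{enumerate}
\item[(i)] Every module of type $\lambda$ is a quotient of $\widehat N_\lambda$ over $\fN_+$. In particular, $W_\lambda$ is a quotient of $N_\lambda$.
\item[(ii)] If the $\zeta_{i,j}$ are distinct, then $N(\bp)$ is a quotient of $W(\bp)$ over $\fn^-[t]$.
\end{enumerate}
\end{lem}

\begin{proof}
A module of type $\lambda$ equals $\bu(\fN_+)w$. By Garland's identity \cite[Lemma 1.3]{CP}, for $m\ge a$ the coefficient of $x^{-m}$ in $f_i^+(x)^aw$ is a multiple of $(e_it)^{m-a}f_i^mw$. This is zero if $m>\lambda_i$, which proves (i).

For (ii), the PBW theorem gives $W(\bp)=\bu(\fn^-[t])/\sum_i\bu(\fn^-[t])J_i$. Here $J_i\subset\bc[f_it^k:k\ge0]$ is the annihilator of the generator of the Weyl module for $sl_2[t]$ attached to $p_i$. That Weyl module maps onto the tensor product of the two--dimensional evaluation modules at the points $\zeta_{i,j}$. Hence $J_i$ lies in the ideal generated by $f_i\otimes p_i\bc[t]$ and the elements $(f_i\otimes L_j)^2$, where the $L_j$ are the Lagrange interpolation polynomials for these points.

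The case $a=1$ of \eqref{rel} says that $f_i\otimes p_i\bc[t]$ kills $w$. Modulo these elements we have $f_i^+(x)=\sum_j(f_i\otimes L_j)/(x-\zeta_{i,j})$. The case $a=2$ then says that $(f_i\otimes L_j)^2w=0$. So $J_iw=0$ in $N(\bp)$.
\end{proof}

\subsection{}
Choose $\tl$ with $(\tl,\alpha_{i,1})=\lambda_i$ and $(\tl,\alpha_{i,c})=0$ for $c>1$. Then $(\tl,\delta)=\ell$. Give $e^{\tl}$ the weight $\lambda$, and set
$$M_\lambda=\bu(\gh_+)e^{\tl}\subset\cV(\tl),\qquad \overline M_\lambda=M_\lambda\Big/\sum_{r\ge1,\,k\ge0}z_{r,k}M_\lambda .$$
By \eqref{vertex}, $M_\lambda$ is of type $\lambda$. The central elements $z_{r,k}$ with $r<0\le k$ kill its generator. Hence $\overline M_\lambda$ is a $\gaff[t]$--module, and is a graded quotient of $W_\lambda$.

Let $f_\eta$ be a Chevalley root vector for $-\eta$, where $\eta\in R^+$ is a long real root. If $(\mu,\eta)=m$, then \eqref{vertex} gives
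\begin{equation}\label{step}
(f_\eta t^{m-1})e^\mu=\pm e^{\mu-\eta},\qquad (f_\eta t^{m-2})e^\mu=\pm\eta(-1)e^{\mu-\eta}.
\end{equation}

\section{Irreducibility of $W_{tor}(\bpi)$}

The following criterion completes \cite[Theorem 4]{CL}. It is the analog of the criterion for loop algebras in \cite{CP}.

\begin{thm}\label{irred}
The module $W_{tor}(\bpi)$ is irreducible if and only if $\prod_{i\in I}\pi_i^{m_i}$ has no repeated root.
\end{thm}

\begin{proof}
The multiplicity of $a^{-1}$ as a root of this product is the level of $\lambda^a$. By Proposition \ref{known}(ii), we must show that $\ch W_\lambda=\ch V_{aff}(\lambda)$ exactly when $\ell\le1$. The case $\ell=0$ is trivial, and the case $\ell=1$ is Proposition \ref{known}(iii).

If $\sum_i\lambda_i\ge2$, we argue as in \cite{CL}. The $\geaff$--module $T_\lambda$ is reducible, so $\ch W_\lambda\ne\ch V_{aff}(\lambda)$ by \eqref{semi}.

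It remains to treat $\lambda=\omega_i$ with $m_i\ge2$. Then $(\tl,\theta)=m_i$, so $(f_\theta t^{m_i-1})e^{\tl}\neq0$ by \eqref{step}. Since $\theta\not\ge\delta$, this vector has non--zero image in $\overline M_\lambda$. So the part of $W_\lambda$ of positive degree is a non--zero proper submodule.
\end{proof}

\section{Matrix coefficients and the action of the center}

\subsection{}
Consider the linear forms $\xi$ on $\bu(\fN)$ which are supported in one weight $-\beta$ and one degree in $t$, and which vanish on $\bu(\fN)y$ for all homogeneous $y\in\fN$ of sufficiently large degree. We say that such a form has weight $\beta$. Let $\mathbb S$ be the span of all these forms. It is a commutative algebra under the product dual to the comultiplication. The $z_{r,k}$, $r\geq1$, act on it by commuting derivations, $(z_{r,k}\xi)(u)=\xi(z_{r,k}u)$.

Let $\xi$ have weight $\alpha_{i_1}+\dots+\alpha_{i_N}$, and form the series
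$$\xi\big(f_{i_1}(x_1)\cdots f_{i_N}(x_N)\big).$$
We call $i_a$ the color of $x_a$. Currents of the same color commute, and $(x-y)^2[f_i(x),f_j(y)]=0$ in general. Multiply the series by $(x_a-x_b)^2$ for every pair of variables of different colors. The result does not depend on the order of the currents. It is homogeneous, and the powers of each variable are bounded below because that variable can be placed last. So it is a Laurent polynomial.

The series is therefore the expansion, for $|x_1|>\dots>|x_N|$, of a rational function which is independent of the order of the currents. This function is symmetric in the variables of each color. It determines $\xi$, and we identify the two. A function of degree $D$ in $N$ variables is a form supported in $t$--degree $-D-N$. The product of two functions is obtained by summing over all ways of distributing the variables between them.

\begin{lem}\label{pole}
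Let $\xi\in\mathbb S$ and $i\ne j$. Set any number of variables of color $i$ equal to $x$, and let $y$ be a variable of color $j$. The resulting function has a pole of order at most $-\alpha_j(h_i)$ along $x=y$.
\end{lem}

\begin{proof}
In $f_i(x)^af_j(y)$, write $f_i(x)=f_i^-(x)+f_i^+(x)$ and move the factors $f_i^+(x)$ to the right. If $\gfin\ne sl_2$, we obtain a linear combination of the terms
$$(x-y)^{-b}f_i^-(x)^{a'}\big((\operatorname{ad}f_i)^bf_j\big)(y)\,f_i^+(x)^{a''}.$$
The Serre relations give $b\le-\alpha_j(h_i)$, and the normally ordered products are regular along $x=y$. If $\gfin=sl_2$, then $[f_i^+(x),f_j(y)]$ has in addition a central term with at most a double pole. This is within the bound, since $\alpha_j(h_i)=-2$.
\end{proof}

\subsection{}
Fix distinct complex numbers $\zeta_{i,j}$, $1\le j\le\lambda_i$, and an indeterminate $\ep$. In the rest of this section
$$p_i(x)=\prod_{j=1}^{\lambda_i}(x-\ep\zeta_{i,j}),$$
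and $1/p_i(x)$ is expanded in $\bc[x^{-1}][[\ep]]$.

A {\it diagram} is a tuple $\nu=(\nu^i)_{i\in I}$ of partitions. Its weight is $|\nu|=\sum_i|\nu^i|\alpha_i$. A row $R$ of $\nu^i$ has color $i(R)=i$ and length $|R|$. Let $\nu_{i,a}$ be the number of rows of color $i$ and length $a$, and let $\nu+\nu'$ be the diagram obtained by pooling the rows of $\nu$ and $\nu'$.

We order diagrams lexicographically by the numbers $\nu_{i,a}$, looking first at the largest $a$ and, for equal $a$, at the largest $i$. This total order is compatible with addition. If $\nu^i$ dominates $\nu'^i$ for every $i$, then $\nu\ge\nu'$.

If $\Phi$ is a function of weight $|\nu|$, match its variables of color $i$ with the boxes of $\nu^i$. Let $\Phi_\nu$ be the result of setting all the variables in a row $R$ equal to $y_R$, for every $R$.

\begin{defn}
Let $\cS$ be the span of those $\Phi\in\mathbb S[[\ep]]$ which have a single weight, are homogeneous when $\ep$ and all variables have degree one, and satisfy the following condition. For every diagram $\nu$ of that weight, the coefficients of $\Phi_\nu\prod_Rp_{i(R)}(y_R)$ have no pole along any hyperplane $y_R=0$. Define $\cS^0\subset\mathbb S$ in the same way with $\ep=0$. Let $\cK\subset\cS$ and $\cK^0\subset\cS^0$ be the subspaces killed by all $z_{r,k}$, $r\ge1$.
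\end{defn}

\begin{lem}\label{dual}
The elements of $\cS$ vanish on the left ideal of $\bu(\fN)[\ep]$ generated by the relations \eqref{rel}. The spaces $\cS^0$ and $\cK^0$ are the graded duals of
$$\bu(\fN)\otimes_{\bu(\fN_+)}\widehat N_\lambda\qquad\text{and}\qquad \bu(\fn^-[t,t^{-1}])\otimes_{\bu(\fn^-[t])}N_\lambda .$$
\end{lem}

\begin{proof}
The function $\Phi_\nu$ expands to $\Phi(\prod_Rf_{i(R)}(y_R)^{|R|})$, and any row may be placed last. So the condition in the definition says that $p_i(x)\Phi(uf_i(x)^a)$ has no negative powers of $x$, for all $u\in\bu(\fN)$, $i$ and $a$. Now $f_i^-(x)$ has no negative powers of $x$, and it commutes with $f_i^+(x)$. By the binomial theorem, we get an equivalent condition on replacing $f_i(x)$ by $f_i^+(x)$. This proves the first statement.

When $\ep=0$, the left ideal contains all elements of $\fN$ of a given weight and large degree. So any homogeneous form which vanishes on it lies in $\mathbb S$, and the second statement follows.
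\end{proof}

\subsection{}
We now construct elements of $\cS$. Fix a finite set of variables at each node $(i,c)$, and let $\phi$ be a Laurent polynomial which is symmetric in each set. The $\alpha_{i,c}(-k)$ are algebraically independent, and the power sums generate the symmetric polynomials. So \eqref{vertex} shows that, for sufficiently dominant $\mu$, the vector $e^\mu\in\cV(\mu)$ has a matrix coefficient
\begin{equation}\label{block}
[\phi]=\sum\pm\,\phi\prod_{a<b}(x_a-x_b)^{(\eta_a,\eta_b)}\in\mathbb S .
\end{equation}
The sum is over the ways of distributing the variables of each color $i$ among the nodes $(i,c)$ in the prescribed numbers, and $\eta_a$ is the simple root of the node which receives $x_a$. We list the variables according to a fixed order of the nodes. The sign, which comes from \eqref{vertex}, then depends only on the number of variables at each node.

By a {\it product} we mean an element
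\begin{equation}\label{prod}
\Phi=[\phi_1/\bp]\,[\phi_2]\cdots[\phi_N]\in\mathbb S[[\ep]],
\end{equation}
in which all the $\phi_b$ are polynomials. Here $\phi_1/\bp$ denotes $\phi_1$ divided by $p_i(x)$ for each $i$ and each variable $x$ at the node $(i,1)$. The variables of the $b^{th}$ factor at the node $(i,c)$ form the {\it column} of color $i$ and number $\kappa_i(b-1)+c$.

The {\it shape} of $\Phi$ is the diagram $\nu$ such that the column lengths of $\nu^i$ are the sizes of the columns of color $i$, arranged in decreasing order. The product is {\it standard} if these sizes are already weakly decreasing for every $i$.

For rows $R,R'$ of colors $i,j$ and lengths $a,b$, set
$$\langle R,R'\rangle=(\alpha_i,\alpha_j)\min(\kappa_ja,\kappa_ib).$$
This equals $2\min(a,b)$ if $i=j$, and $-\min(-\alpha_i(h_j)a,\,-\alpha_j(h_i)b)$ otherwise. Put
$$\Omega_\nu=C_\nu\prod_{R<R'}(y_R-y_{R'})^{\langle R,R'\rangle},\qquad
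\sigma_\nu(\Phi)=\Omega_\nu^{-1}\,\Phi_\nu\prod_Rp_{i(R)}(y_R),$$
where the rows are listed color by color, and the constant $C_\nu\ne0$ is fixed in the next proof. We call $\sigma_\nu(\Phi)$ the symbol of $\Phi$.

Let $\cP_\nu$ be the space of polynomials in the $y_R$ which are symmetric in the rows of each given color and length. Let $\cS_{\le\nu}$ (resp. $\cS_{<\nu}$) consist of the $\Phi\in\cS$ of weight $|\nu|$ with $\Phi_{\nu'}=0$ for all $\nu'>\nu$ (resp. $\nu'\ge\nu$). These subspaces give a finite filtration in each weight. It begins with zero, since the smallest diagram has only rows of length one.

\begin{prop}\label{gr}
A product of shape $\nu$ lies in $\cS_{\le\nu}$. The map $\sigma_\nu$ induces an isomorphism $\cS_{\le\nu}/\cS_{<\nu}\cong\cP_\nu[\ep]$. This quotient is spanned over $\bc[\ep]$ by the standard products of shape $\nu$. The same statements hold for $\cS^0$, with $\ep=0$.
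\end{prop}

\begin{proof}
Let $\Phi\in\cS_{\le\nu}$. We first show that $\Phi_\nu$ has order at least $\langle R,R'\rangle$ along $y_R=y_{R'}$. For rows of different colors this follows from Lemma \ref{pole}, applied once to each of the two rows.

Suppose the colors agree and $a=|R|\ge b=|R'|$. Specialize every row except $R'$, and let $x_1,\dots,x_b$ be the variables of $R'$. Setting $x_k=y_R$ creates a row of length $a+1$, and hence a diagram larger than $\nu$. So the function vanishes at $x_k=y_R$. By symmetry in these $a+1$ variables, its derivative in $x_k$ at $x_k=y_R$ is $\frac1{a+1}$ times the derivative along their diagonal, which is zero. Thus the function is divisible by $\prod_k(x_k-y_R)^2$, and $\Phi_\nu$ has order at least $2b$.

It follows that the coefficients of $\sigma_\nu(\Phi)$ have no poles. By symmetry and homogeneity, $\sigma_\nu(\Phi)\in\cP_\nu[\ep]$. The kernel of $\sigma_\nu$ on $\cS_{\le\nu}$ is $\cS_{<\nu}$ by definition.

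Now let $\Phi$ be a product of shape $\nu$, and let $v_1,v_2,\dots$ be the sizes of its columns of color $i$. Then $\Phi$ is a sum over the ways of distributing the variables among the columns. By \eqref{block}, a term survives in $\Phi_{\nu'}$ only if the boxes of each row of $\nu'$ go to distinct columns. In such a term each row meets the first column of its color at most once, so $\Phi\in\cS$. Also, the $k$ longest rows of $\nu'^i$ contain at most
\begin{equation}\label{GR}
\sum_a\min(k,v_a)=\nu^i_1+\dots+\nu^i_k
\end{equation}
boxes. So $\nu^i$ dominates $\nu'^i$ for all $i$, and $\Phi\in\cS_{\le\nu}$.

Finally, suppose that $\Phi$ is standard and $\nu'=\nu$. The bound \eqref{GR} is attained for all $k$, which forces each row $R$ to go to the columns $1,\dots,|R|$. So there are $\prod_R|R|!$ surviving terms, and they are all equal. Counting the pairs of boxes of $R$ and $R'$ which lie in the same factor of \eqref{prod}, we find that the exponent of $y_R-y_{R'}$ is $\langle R,R'\rangle$. For a suitable $C_\nu=\pm\prod_R|R|!$, depending only on $\nu$, we therefore have
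\begin{equation}\label{symbol}
\sigma_\nu(\Phi)=\phi_1\phi_2\cdots\phi_N .
\end{equation}
Here the $a^{th}$ column of color $i$ is filled with the $y_R$ such that $i(R)=i$ and $|R|\ge a$. The expressions \eqref{symbol} span a subalgebra of $\cP_\nu$. It contains the power sums over the rows of color $i$ and length at least $a$. Hence it contains those over the rows of color $i$ and length exactly $a$, and so it is all of $\cP_\nu$.

The proof for $\cS^0$ is the same.
\end{proof}

\subsection{}
We replace the central currents $Z_r(z)$ by currents better adapted to the filtration. Define $A_r(z)$ and $D_r(z)$, for $r\ge1$, by
$$1+\sum_{r\ge1}A_r(z)u^r=\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}}rZ_r(z)u^r\Big),\qquad D_r(z)=\prod_{i\in I}p_i(z)^{m_i}\,A_r(z).$$
These operators commute. An element of $\cS$ lies in $\cK$ if and only if it is killed by all the $D_r(z)$.

Let $\rho_r$ be the diagram with $m_i$ rows of color $i$ and length $\kappa_ir$, for each $i\in I$. Its weight is $r\delta$. Define $\overline D_r(z):\cP_{\nu+\rho_r}\to\cP_\nu[z]$ by setting the variables of the rows of $\rho_r$ equal to $z$. Let $\overline D_r(z)$ be zero on $\cP_\nu$ if $\nu$ is not of the form $\nu'+\rho_r$.

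\begin{prop}\label{center}
Let $\Phi\in\cS_{\le\nu}$. Then $D_r(z)\Phi\in\cS[z]$, and $(D_r(z)\Phi)_{\nu'}=0$ whenever $\nu'+\rho_r>\nu$. If $\nu'+\rho_r=\nu$, then
$$\sigma_{\nu'}(D_r(z)\Phi)=\overline D_r(z)\,\sigma_\nu(\Phi).$$
The same holds for $\cS^0$.
\end{prop}

\begin{proof}
By Proposition \ref{gr} and induction on $\nu$, we may assume that $\Phi$ is a standard product \eqref{prod} of shape $\nu$.

Let $\phi|_z$ be obtained from $\phi$ by setting $m_i$ variables at each node $(i,c)$ equal to $z$. It is zero if there are too few variables. Comparing \eqref{Z} with \eqref{vertex} gives $Z_1(z)[\phi]=[\phi|_z]$. By \eqref{Z}, the operator $1+\sum_rA_r(z)u^r$ acts on a vertex representation as $1+uZ_1(z)$. It is multiplicative on $\mathbb S$, being the exponential of a derivation. Hence $A_r(z)\Phi$ is a sum over the $r$--element subsets $T\subset\{1,\dots,N\}$, the term for $T$ being obtained by applying $|_z$ to the factors indexed by $T$.

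The only possible denominator in $z$ is $\prod_ip_i(z)^{m_i}$, and it occurs when $1\in T$. So the term of $D_r(z)\Phi$ indexed by $T$ is a $\bc[\ep,z]$--linear combination of products of a single shape $\nu_T$.

Fix a color $i$, and let $v_1\ge v_2\ge\cdots$ be the column sizes of $\Phi$. Write $v=v'+v''$, where $v''$ equals $m_i$ on the $\kappa_ir$ columns belonging to the factors in $T$, and is zero elsewhere. The column lengths of $(\nu_T+\rho_r)^i$ are obtained by sorting $v'$ and $v''$ separately and then adding. This sequence dominates $v$. So $\nu^i$ dominates $(\nu_T+\rho_r)^i$, and
$$\nu_T+\rho_r\le\nu .$$
If equality holds, compare the sums of the first $\kappa_ir$ entries. We get $v''_1+\dots+v''_{\kappa_ir}=m_i\kappa_ir$, that is, $T=\{1,\dots,r\}$.

Conversely, suppose $\nu=\nu'+\rho_r$. The term for $T=\{1,\dots,r\}$ is then standard of shape $\nu'$. By \eqref{symbol} its symbol is
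$$\phi_1|_z\cdots\phi_r|_z\,\phi_{r+1}\cdots\phi_N=\overline D_r(z)\sigma_\nu(\Phi).\qedhere$$
\end{proof}

\subsection{}
Let $\cB$ be the polynomial ring in variables $b_{i,a,k}$ of weight $a\alpha_i$ and degree $k$, where $i\in I$, $a\ge1$, $k\ge0$. It is also graded by diagrams, $b_{i,a,k}$ counting as one row of color $i$ and length $a$. Put $b_{i,a}(z)=\sum_kb_{i,a,k}z^k$. The formula
$$\phi(y)=\Big\langle\phi,\prod_Rb_{i(R),|R|}(y_R)\Big\rangle$$
identifies $\bigoplus_\nu\cP_\nu$ with the graded dual of $\cB$. Write $D_{r,k}$ and $\overline D_{r,k}$ for the coefficients of $z^k$ in $D_r(z)$ and $\overline D_r(z)$. Then $\overline D_{r,k}$ is the transpose of multiplication by $g_{r,k}$, where
$$\sum_{k\ge0}g_{r,k}z^k=\prod_{i\in I}b_{i,\kappa_ir}(z)^{m_i}.$$

\begin{defn}
An element $\beta\in Q^+$ is good if $\gfin$ is of type $A$ or $C$, or if $\beta\not\ge\delta+\gamma$.
\end{defn}

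\begin{lem}\label{koszul}
In types $A$ and $C$, the $g_{r,k}$ form a regular sequence. In all types, every relation $\sum g_{r,k}u_{r,k}=0$ in $\cB$ of good weight $\beta$ is a $\cB$--linear combination of the trivial relations $g_{r,k}g_{r',k'}-g_{r',k'}g_{r,k}=0$.
\end{lem}

\begin{proof}
Suppose that all $m_i=1$. The equations $g_{r,0}=\dots=g_{r,K-1}=0$ say that the orders of vanishing of the series $b_{i,\kappa_ir}(z)$ add up to at least $K$. They therefore define a union of coordinate subspaces of codimension $K$. Different values of $r$ involve disjoint sets of variables. So the homogeneous polynomials $g_{r,k}$ with $r\le N$, $k<K$ generate an ideal of height $NK$, and they form a regular sequence. Hence all relations among them are generated by the trivial ones.

Now let the type be arbitrary and $\beta\not\ge\delta+\gamma$. Since $\gamma\le\delta$, only $r=1$ can occur in the relation. The $u_{1,k}$ have weight $\beta-\delta\not\ge\gamma$. So there is an $i$ such that none of them involves any variable $b_{i,\kappa_i,k'}$. If $k$ were the largest index with $u_{1,k}\ne0$, the variable $b_{i,\kappa_i,k}$ would occur in $g_{1,k}u_{1,k}$ and in no other term. Hence all $u_{1,k}$ are zero.
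\end{proof}

\begin{prop}\label{lift}
Let $\beta$ be good and $|\nu|=\beta$. Every $\phi\in\cP_\nu$ killed by all $\overline D_{r,k}$ is the symbol of an element of $\cK\cap\cS_{\le\nu}$. Further, the map $\cK\to\cK^0$ given by $\ep\mapsto0$ is surjective in weight $\beta$.
\end{prop}

\begin{proof}
Choose $\Phi\in\cS_{\le\nu}$ with symbol $\phi$, and suppose that $\Phi\notin\cK$. Let $\nu''$ be the largest diagram of the form $\nu'+\rho_r$ such that $(D_{r,k}\Phi)_{\nu'}\ne0$ for some $k$. By Proposition \ref{center}, $\nu''<\nu$.

If $\nu''-\rho_r$ is a diagram, then $D_{r,k}\Phi\in\cS_{\le\nu''-\rho_r}$, and we let $\psi_{r,k}$ be its symbol. Otherwise put $\psi_{r,k}=0$. Since the $D_{r,k}$ commute, Proposition \ref{center} gives
$$\overline D_{r',k'}\psi_{r,k}=\overline D_{r,k}\psi_{r',k'} .$$
These equations say that the rule $\sum g_{r,k}u_{r,k}\mapsto\sum\langle\psi_{r,k},u_{r,k}\rangle$ respects the trivial relations. By Lemma \ref{koszul}, it defines a $\bc[\ep]$--valued linear form on the part of the ideal $(g_{r,k})$ with diagram $\nu''$. Extend this form degree by degree to the corresponding part of $\cB$. We obtain $\phi'\in\cP_{\nu''}[\ep]$ with $\overline D_{r,k}\phi'=\psi_{r,k}$ for all $r,k$.

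Subtract from $\Phi$ an element of $\cS_{\le\nu''}$ with symbol $\phi'$. This leaves $\sigma_\nu(\Phi)$ unchanged, and either makes $\nu''$ smaller or puts $\Phi$ in $\cK$. There are finitely many diagrams of weight $\beta$, so the first statement follows.

Now let $0\ne\xi\in\cK^0$ have weight $\beta$, and let $\nu$ be the largest diagram with $\xi_\nu\neq0$. By Proposition \ref{center}, $\sigma_\nu(\xi)$ is killed by all $\overline D_{r,k}$. So it is the symbol of some $\Phi\in\cK\cap\cS_{\le\nu}$. Then $\xi-\Phi|_{\ep=0}$ lies in $\cK^0\cap\cS^0_{<\nu}$, and we conclude by induction on $\nu$.
\end{proof}

\section{Fusion products and the character of $W_{tor}(\bpi)$}

\subsection{}
We can now compare the two sides of \eqref{conj}.

\begin{thm}\label{flat}
Let $\bpi$ be any $(n+1)$--tuple of polynomials with constant term one, and let $\lambda=\lambda_{\bpi}$.
\begin{enumerate}
\item[(i)] If $\gfin$ is of type $A$ or $C$, then
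$$W_{tor}(\bpi)\cong\bigotimes_{i\in I}V_{aff}(\omega_i)^{\otimes\deg\pi_i}$$
as $\geaff$--modules. Further, $W_\lambda\cong N_\lambda$ as $\fn^-[t]$--modules.
\item[(ii)] For any $\gfin$, and any $\beta\in Q^+$ with $\beta\not\ge\delta+\gamma$, we have
$$\dim W_{tor}(\bpi)_{\lambda-\beta}=\dim(T_\lambda)_{\lambda-\beta}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\beta$ be good. Choose $u_1,\dots,u_d\in\bu(\fn^-[t])$, homogeneous of degrees $k_1\le\dots\le k_d$, whose images form a basis of $(N_\lambda)_{\lambda-\beta}$. By Lemma \ref{dual} and the PBW theorem, the dual basis extends to homogeneous elements $\xi_1,\dots,\xi_d$ of $\cK^0$. By Proposition \ref{lift}, these lift to homogeneous elements $\Phi_1,\dots,\Phi_d$ of $\cK$.

If $u\in\bu(\fn^-[t])$ has degree $k$, then $\Phi_a(u)$ is a scalar multiple of $\ep^{k-k_a}$, and is zero if $k<k_a$. We may therefore put $\ep=1$. By Lemma \ref{dual} we obtain linear forms on $N(\bp)_{\lambda-\beta}$, where $\bp$ now has the distinct roots $\zeta_{i,j}$. They are linearly independent, because the matrix $(\Phi_a(u_b))$ is unitriangular. With Lemma \ref{pres}, this gives
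$$\dim(W_\lambda)_{\lambda-\beta}\le\dim(N_\lambda)_{\lambda-\beta}\le\dim N(\bp)_{\lambda-\beta}\le\dim W(\bp)_{\lambda-\beta}=\dim(T_\lambda)_{\lambda-\beta}.$$
By \eqref{semi}, equality holds throughout, and $W_{tor}(\bpi)_{\lambda-\beta}$ has the same dimension. This proves (ii). Part (i) follows as well, using Proposition \ref{known}(i) and (iii).
\end{proof}

Let $F(\lambda)$ be the fusion product of $\lambda_i$ copies of $V_{aff}(\omega_i)$, $i\in I$, at distinct points. Thus $F(\lambda)$ is the graded module associated to the tensor product of the corresponding evaluation modules, filtered by the degree in $t$. Up to a translation of $t$, the map of \cite[Theorem 5]{CL} is the natural surjection $W_\lambda\to F(\lambda)$.

\begin{cor}
The surjection $W_\lambda\to F(\lambda)$ is an isomorphism for all $\lambda$ if and only if $\gfin$ is of type $A$ or $C$. In these types the $\gaff[t]$--module $F(\lambda)$ does not depend on the choice of points.
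\end{cor}

\begin{proof}
In types $A$ and $C$ the characters agree by Theorem \ref{flat}. In any other type some $m_i$ is at least $2$. Then $W_{\omega_i}$ is reducible by Theorem \ref{irred}, while $F(\omega_i)$ is irreducible.
\end{proof}

\subsection{}
Let $W_\lambda[k]$ be the part of $W_\lambda$ of degree $k$, and write $(x;q)_m=\prod_{0\le j<m}(1-xq^j)$. For a diagram $\nu$ set
$$E_\lambda(\nu)=\frac12\sum_{i,j,a,b}(\alpha_i,\alpha_j)\min(\kappa_ja,\kappa_ib)\,\nu_{i,a}\nu_{j,b}-\sum_{i,a}\lambda_i\nu_{i,a}.$$

\begin{thm}\label{char}
Let $\gfin$ be of type $A$ or $C$, and let $\lambda$ have level $\ell$. Then
\begin{multline*}
\sum_{\beta\in Q^+}\sum_{k\ge0}\dim W_\lambda[k]_{\lambda-\beta}\;q^{-k}e^{-\beta}\\
=\prod_{\alpha\in R^+}(qe^{-\alpha};q)_\infty^{\operatorname{mult}\alpha}\ \prod_{r\ge1}(q^{-\ell}e^{-r\delta};q)_\infty\ \sum_\nu\frac{q^{E_\lambda(\nu)}e^{-|\nu|}}{\prod_{i,a}(q;q)_{\nu_{i,a}}}
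\end{multline*}
in $\bz((q))[[e^{-\alpha_0},\dots,e^{-\alpha_n}]]$, where $\nu$ runs over all diagrams.
\end{thm}

\begin{proof}
We compute the character of $\cK^0$ in two ways, counting a form of weight $\beta$ supported in degree $k$ as $q^{-k}e^{-\beta}$.

By Lemma \ref{dual} and Theorem \ref{flat}(i), $\cK^0$ is dual to $\bu(t^{-1}\fn^-[t^{-1}])\otimes W_\lambda$. Its character is thus the left hand side divided by the first product on the right.

By Propositions \ref{center} and \ref{lift}, the symbols identify the associated graded space of $\cK^0$ with the dual of $\cB/(g_{r,k})$. A symbol of degree $m$ in $\cP_\nu$ belongs to a function whose degree and number of variables add up to $E_\lambda(\nu)+m$. It therefore contributes $q^{E_\lambda(\nu)+m}e^{-|\nu|}$. By Lemma \ref{koszul}, the Hilbert series of $\cB/(g_{r,k})$, with $\mathbf x^\nu$ recording the diagram, is
$$\prod_{r\ge1}(\mathbf x^{\rho_r};q)_\infty\sum_\nu\frac{\mathbf x^\nu}{\prod_{i,a}(q;q)_{\nu_{i,a}}}.$$
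We must replace each $\mathbf x^\nu$ in its expansion by $q^{E_\lambda(\nu)}e^{-|\nu|}$. For a row $R'$ of color $j$ and length $b$ we have
$$\sum_{R\in\rho_r}\langle R,R'\rangle=(\delta,\alpha_j)\min(\kappa_jr,b)=0 .$$
Hence $E_\lambda(\nu+\rho_r)=E_\lambda(\nu)-\ell$, and the formula follows.
\end{proof}

\section{Dependence of $W_{tor}(\bpi)$ on the roots of $\bpi$}

In this section we assume that $\ell\ge2$, and that $\lambda_i=0$ whenever $m_i>1$. Then $T_\lambda$ is a tensor product of $\ell$ irreducible modules of level one.

\subsection{}
We first bound $M_\lambda$ from below.

\begin{lem}\label{lower}
We have $\ch M_\lambda\ge(1-e^{-\delta})^{-\ell}\ch T_\lambda$.
\end{lem}

\begin{proof}
A homogeneous linear form on $\widehat N_\lambda$ extends to an element of $\cS^0$, by Lemma \ref{dual}. By Proposition \ref{gr}, this element is a sum of products \eqref{prod} with $\ep=0$. By \eqref{vertex}, each of these is a matrix coefficient of the vector
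$$e^{\tl}\otimes e^0\otimes\dots\otimes e^0\in\cV(\tl)\otimes\cV(0)\otimes\dots\otimes\cV(0).$$
Since $\fN_+$ kills $e^0$, the form factors through $M_\lambda$. Thus $\widehat N_\lambda\cong M_\lambda$. By Lemma \ref{pres}(i), it now suffices to find a module of type $\lambda$ with character $(1-e^{-\delta})^{-\ell}\ch T_\lambda$.

We use quotients of the level one modules studied in \cite{Ko}. Let $m_i=1$ and $\zeta\in\bc$, and let $\tau$ be a variable of weight $-\delta$. The substitution $t=\zeta+\tau s$ makes $V_{aff}(\omega_i)\otimes\bc[\tau]$ into a $\gh_+$--module, on which a one--form acts by its residue at $s=0$. In particular, $z_{1,k}$ acts as $\zeta^k\tau$.

Take the tensor product of $\ell$ such modules, one for each factor of $T_\lambda$, at distinct points $\zeta_1,\dots,\zeta_\ell$. This gives an action of $\gh_+$ on $T_\lambda\otimes\bc[\tau_1,\dots,\tau_\ell]$. Let $w$ be the product of the highest weight vectors. The element $z_{1,k}$ acts as $\sum_j\zeta_j^k\tau_j$, so by the Vandermonde determinant $\bu(\gh_+)w$ is stable under every $\tau_j$. The quotient of the whole module by the $\tau_j$ is an irreducible tensor product of evaluation modules. Hence $w$ generates the module, by the graded Nakayama lemma.

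The vector $w$ is killed by the $e_it^k$ and by $f_i^{\lambda_i+1}$, and it is an eigenvector for the $h_it^k$. So the graded module associated to the filtration by degree in $t$ is of type $\lambda$, and it has the required character.
\end{proof}

\begin{prop}\label{crit}
Suppose that $M_\lambda$ contains both $e^\mu$ and $\delta(-1)e^\mu$, and that these vectors have weight $\lambda-\beta$ with $\beta\not\ge\delta$. Then
$$\dim(W_\lambda)_{\lambda-\beta-\delta}>\dim(T_\lambda)_{\lambda-\beta-\delta}.$$
\end{prop}

\begin{proof}
Since $\beta\not\ge\delta$, we have $(M_\lambda)_{\lambda-\beta}=(\overline M_\lambda)_{\lambda-\beta}$. By Theorem \ref{flat}(ii), this space has dimension at most $d=\dim(T_\lambda)_{\lambda-\beta}$.

By \eqref{Z}, on $\cV(\tl)$ we have
$$z_{1,k}=0\quad(k\ge\ell),\qquad z_{1,\ell-1}=e^{-\delta},\qquad z_{1,\ell-2}=-\delta(-1)e^{-\delta}.$$
As $\beta+\delta\not\ge2\delta$, the kernel of $M_\lambda\to\overline M_\lambda$ in weight $\lambda-\beta-\delta$ is $\sum_{k=0}^{\ell-1}z_{1,k}(M_\lambda)_{\lambda-\beta}$. It has dimension less than $\ell d$, because of the relation
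$$z_{1,\ell-2}\,e^\mu+z_{1,\ell-1}\,\delta(-1)e^\mu=0 .$$
On the other hand, Lemma \ref{lower} gives
$$\dim(M_\lambda)_{\lambda-\beta-\delta}\ge\dim(T_\lambda)_{\lambda-\beta-\delta}+\ell d .$$
So $\overline M_\lambda$ is larger than $T_\lambda$ in weight $\lambda-\beta-\delta$. Since $\overline M_\lambda$ is a quotient of $W_\lambda$, the proof is complete.
\end{proof}

\subsection{}
It remains to find such vectors.

\begin{thm}\label{jump}
Let $\gfin$ and $\lambda$ be as in the following table.
$$\begin{array}{c|c||c|c}
B_n\ (n\ge4)&\omega_0+\omega_1+2\omega_n&E_6&\omega_0+\omega_1+\omega_6\\
D_n\ (n\ge4)&\omega_0+\omega_1+\omega_{n-1}+\omega_n&E_7&4\omega_0\\
F_4&\omega_0+3\omega_4&E_8&3\omega_0
\end{array}$$
Let $a\in\bc^*$, and suppose that $(1-au)^{\lambda_i}$ divides $\pi_i$ for all $i\in I$. Then some weight space of $W_{tor}(\bpi)$ is strictly larger than the corresponding weight space of $T_{\lambda_{\bpi}}$. In particular, \eqref{conj} is false.
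\end{thm}

\begin{proof}
By Proposition \ref{known}(ii) and \eqref{semi}, it suffices to verify the hypothesis of Proposition \ref{crit} for the weights $\lambda$ in the table.

Suppose first that $\gfin$ is not of type $E_7$ or $E_8$. Choose $\mu_0\in\tl+\tilde Q$ and a set $\Gamma$ of long positive real roots as follows:
$$\begin{array}{c|c|c}
&\mu_0&\Gamma\\ \hline
D_n,\ E_6&\tl&\alpha_0,\dots,\alpha_n\\
B_n&\tl-\alpha_{n,1}&\alpha_0,\dots,\alpha_{n-1},\ \alpha_{n-1}+2\alpha_n\\
F_4&\tl-2\alpha_{4,1}-\alpha_{3,1}&\alpha_0,\ \alpha_1,\ \alpha_2,\ \alpha_2+2\alpha_3,\ \alpha_2+2\alpha_3+2\alpha_4
\end{array}$$
In each case $e^{\mu_0}\in M_\lambda$. Indeed, by \eqref{vertex} it equals $\pm(f_nt)e^{\tl}$ in type $B_n$, and $\pm(f_3t)f_4(f_4t^2)e^{\tl}$ in type $F_4$. The nodes $(i,2)$ contribute nothing here, since their roots are orthogonal to all the weights to which these operators are applied.

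The Dynkin diagram of $\Gamma$ is an affine tree. Its type is $D_n^{(1)}$ for $B_n$ and $D_n$, $E_6^{(1)}$ for $E_6$, and $D_4^{(1)}$ for $F_4$. So $\delta$ lies in the span of $\Gamma$. For $\eta\in\Gamma$, the number $(\mu_0,\eta)$ is $1$ if $\eta$ is an end of the tree and $0$ otherwise.

Put $\mu=\mu_0-\sum_{\eta\in\Gamma}\eta$, and fix $\eta\in\Gamma$. Subtract the other elements of $\Gamma$ from $\mu_0$ one at a time, in order of decreasing distance from $\eta$. At each step the root being subtracted is an end of the tree or has a neighbor which was subtracted earlier. So it pairs positively with the current weight, and \eqref{step} gives $e^{\mu+\eta}\in M_\lambda$.

Now $(\mu+\eta,\eta)$ is $(\mu_0,\eta)$ plus the number of neighbors of $\eta$, and so it is at least $2$. By \eqref{step}, both $e^\mu$ and $\eta(-1)e^\mu$ lie in $M_\lambda$. As $\eta$ was arbitrary, $\delta(-1)e^\mu\in M_\lambda$.

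Let $\lambda-\beta$ be the weight of $e^\mu$. In types $B_n$, $D_n$ and $E_6$, the coefficient of $\alpha_2$ is $1$ in $\beta$ and $2$ in $\delta$. In type $F_4$ the same is true of $\alpha_1$. So $\beta\not\ge\delta$, as required.

In types $E_7$ and $E_8$, the nodes other than $2$ form a chain beginning at $0$. We list the coefficients of a root along this chain, and put the coefficient of $\alpha_2$ after a semicolon. Take
$$\begin{array}{lll}
E_7:&\mu_0=\tl-(3,2,1,0,0,0,0;0),&\eta=(1,2,3,4,3,2,1;1),\\
E_8:&\mu_0=\tl-(2,1,0,0,0,0,0,0;0),&\eta=(1,2,3,3,3,3,2,1;1).
\end{array}$$
We reach $\mu_0$ from $\tl$ by subtracting in turn the roots $(1,0,\dots)$, $(1,1,0,\dots)$ and, for $E_7$, $(1,1,1,0,\dots)$. Each pairs positively with the current weight, so $e^{\mu_0}\in M_\lambda$.

Among the simple roots of the chain, both $\mu_0$ and $\eta$ are orthogonal to all but one. This is the fourth for $E_7$ and the third for $E_8$, and both have product $1$ with it. Further, $(\eta,\eta)=2$, and $(\mu_0,\eta)$ is $4$ for $E_7$ and $3$ for $E_8$. Put $\mu=\mu_0-\eta$. Then $\mu$ is orthogonal to the chain. By \eqref{step}, $e^\mu\in M_\lambda$, and $\eta$ belongs to the vector space
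$$H=\{h\in\bc\otimes\tilde Q:\ h(-1)e^\mu\in M_\lambda\}.$$

Let $h\in H$, and let $j$ be a node of the chain with $(h,\alpha_j)\ne0$. Then
$$e_j\,h(-1)e^\mu=\pm(h,\alpha_j)\,e^{\mu+\alpha_j},$$
so $e^{\mu+\alpha_j}\in M_\lambda$. Since $(\mu+\alpha_j,\alpha_j)=2$, \eqref{step} gives $\alpha_j\in H$. Starting with $h=\eta$ and moving along the chain, we find that $H$ contains all its simple roots. Together with $\eta$ these span $\bc\otimes\tilde Q$, so $\delta\in H$. Finally, the coefficient of $\alpha_2$ in $\beta=\tl-\mu$ is $1$, so $\beta\not\ge\delta$.
\end{proof}

{\bf Remark.} In types $D_n$ and $E_6$ the proof has $\beta=\gamma$, so the excess occurs in weight $\lambda-\delta-\gamma$. The bound in Theorem \ref{flat}(ii) is therefore sharp in these types. The algebras in Theorem \ref{jump} are exactly those whose long roots contain a subsystem of type $D_4$. The only algebras covered by neither Theorem \ref{flat}(i) nor Theorem \ref{jump} are $B_3$ and $G_2$.

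\end{document}
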